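\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PRA}{\mathrm{PRA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\Poss}{\mathrm{Poss}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Gibbard--Satterthwaite and incompleteness]
  {The Gibbard--Satterthwaite theorem, \\ restricted domains, and incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the logical strength of social choice theory for finite
electorates whose preferences come from a fixed finite set of linear orders. We
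show that every $\Pi^0_1$ sentence is equivalent over $\PRA$ to an impossibility
theorem of Gibbard--Satterthwaite type for such a domain. Hence no algorithm
decides which domains admit strategy-proof rules without veto power, and for
some finite domain the question is independent of $\ZFC$, if $\ZFC$ is sound.
The sets of electorate sizes for which such rules can be anonymous are exactly
the first-order spectra. We then show that possibility theorems for anonymous
and unanimous rules are also $\Pi^0_1$-complete, and that on some finite domain
such rules can be chosen coherently for all electorates, but not computably.
Finally we show that the corresponding problem for anonymous social welfare
functions in Arrow's sense is decidable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theorem of Gibbard~\cite{Gibbard} and Satterthwaite~\cite{Satterthwaite}
says that when there are at least three alternatives, a voting rule which
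respects unanimous agreement and cannot be manipulated is a dictatorship. Like
Arrow's theorem~\cite{Arrow}, it assumes that voters may hold any preferences
whatever. The classical escape is to give up this assumption. If preferences are
single-peaked, for example, then median rules are both fair and immune to
manipulation~\cite{Moulin}. Since the 1970s a central project of social choice
theory has been to determine which restrictions of the domain of preferences
permit good rules, and which do not \cite{KalaiMuller, Barbera}.

Eastaugh~\cite{Eastaugh} began the study of social choice in reverse
mathematics. He proved Arrow's theorem in $\RCA_0$, and thereby in primitive
recursive arithmetic ($\PRA$), and showed that Fishburn's possibility theorem for
countably infinite societies is equivalent to $\ACA_0$. He proposed the
Gibbard--Satterthwaite theorem as a next case. Together with the work of
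Lewis~\cite{Lewis} and Mihara~\cite{Mihara}, his results suggest a simple
division of the subject: the theory of finite electorates is finitary and
computable, and stronger principles enter with infinitely many voters.

This paper shows that the division breaks down as soon as the domain is
restricted. With finitely many voters, finitely many alternatives, and only
textbook axioms, social choice theory has true theorems that $\ZFC$ cannot prove.

A \emph{domain} is a nonempty set $D$ of linear orders on a finite set $X$ of
alternatives. A \emph{rule} for a set $V$ of $n$ voters is a function
$f : D^V \to X$. We consider four conditions on rules.
\begin{enumerate}
\item Strategy-proofness: if the profiles $R, R' \in D^V$ differ only at voter
  $v$, then $R_v$ ranks $f(R)$ at least as high as $f(R')$.
\item Unanimity: if every voter ranks $x$ first, the outcome is $x$.
\item No veto power~\cite{Maskin}: if at least $n-1$ voters rank $x$ first, the
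  outcome is $x$. We call such rules \emph{veto-free}, and use the term only
  when $n \geq 3$.
\item Anonymity: permuting the voters does not change the outcome.
\end{enumerate}
Each domain gives rise to an impossibility statement and a possibility
statement.
\begin{itemize}
\item[$\Imp(D)$:] For no $n \geq 3$ is there a veto-free strategy-proof rule on
  $D$.
\item[$\Poss(D)$:] For every $n \geq 2$ there is an anonymous, unanimous,
  strategy-proof rule on $D$.
\end{itemize}
If $D$ contains all linear orders on at least three alternatives, the
Gibbard--Satterthwaite theorem shows that $\Imp(D)$ is true and $\Poss(D)$ is
false. For the single-peaked domain the reverse holds. Both statements are
$\Pi^0_1$, because for each $n$ there are only finitely many rules to inspect.
Our main result is that they are as hard as such statements can be.

\begin{thm}
\label{thm:imp}
From any $\Pi^0_1$ sentence $\pi$ one can compute a domain $D$ such that $\PRA$
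proves $\pi \leftrightarrow \Imp(D)$. If $\pi$ is false, then $D$ has anonymous,
veto-free, strategy-proof rules for all sufficiently large $n$.
\end{thm}

\begin{thm}
\label{thm:poss}
From any $\Pi^0_1$ sentence $\pi$ one can compute a domain $D$ such that $\PRA$
proves $\pi \leftrightarrow \Poss(D)$.
\end{thm}

\begin{cor}
\label{cor:godel}
Neither $\Imp(D)$ nor $\Poss(D)$ is a decidable property of $D$. For every
consistent, computably axiomatised theory $\mathsf{T}$ containing $\PRA$ there are
domains $D, D'$ such that $\Imp(D)$ and $\Poss(D')$ are true but unprovable in
$\mathsf{T}$.
\end{cor}

The corollary follows by taking $\pi$ to say that a given machine never halts, or
that $\mathsf{T}$ is consistent. It means that the domains admitting these rules
have no effectively checkable characterisation.

It also limits a standard method of proof. Kalai and Muller~\cite{KalaiMuller}
showed that a domain has a non-dictatorial social welfare function for $n$ voters
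just in case it has one for two. Aswal, Chatterji and Sen~\cite{ACS} use a similar
reduction for strategy-proof rules, and reduction to a small base case underlies
the automated discovery of impossibility theorems \cite{TangLin, GeistEndriss}.
For $\Imp(D)$ and $\Poss(D)$, no computable function of $|X|$ bounds the number of
voters that must be examined.

Theorem~\ref{thm:imp} comes from an exact description of how the existence of a
rule can depend on the size of the electorate. Recall that the \emph{spectrum} of
a first-order sentence is the set of sizes of its finite models.

\begin{thm}
\label{thm:spectra}
A set $\Sigma \subseteq \{4,5,\dotsc\}$ is a spectrum if and only if there is a
domain $D$ such that $\Sigma$ is the set of all $n \geq 4$ for which $D$ has an
anonymous, veto-free, strategy-proof rule.
\end{thm}

So on some domain such a rule exists exactly when the number of voters is a
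prime greater than three.

Non-computability also appears without any infinite electorate. A \emph{voting
system} on $D$ is a sequence $\langle f_n : n \geq 2 \rangle$ of anonymous,
unanimous, strategy-proof rules which is homogeneous: replacing every voter by
the same number of copies does not change the outcome.

\begin{thm}
\label{thm:systems}
For every $\Pi^0_1$ class $P \subseteq 2^\N$ there is a domain $D$ such that every
voting system on $D$ uniformly computes a member of $P$, and every member of $P$
uniformly computes a voting system on $D$.
\end{thm}

Taking $P$ to be the class of $\{0,1\}$-valued diagonally non-computable functions
gives a finite domain which has voting systems, but no computable one. Their
existence is therefore unprovable in $\RCA_0$.

Arrow's theorem and the Gibbard--Satterthwaite theorem are often regarded as two
forms of one result. On restricted domains they come apart.

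\begin{thm}
\label{thm:arrow}
For every domain $D$, the set of $n \geq 2$ for which $D$ has an anonymous social
welfare function satisfying Arrow's unanimity and independence conditions is
ultimately periodic, and a description of it can be computed from $D$.
\end{thm}

Under richness hypotheses on the domain, combinatorial characterisations of the
existence of good strategy-proof rules are known. Examples are those of Barber\`a,
Mass\'o and Neme~\cite{BMN}, Nehring and Puppe~\cite{NehringPuppe}, and
Chatterji, Sanver and Sen~\cite{CSS}. Our results show that such hypotheses
cannot simply be dropped. The rules we construct depend only on the voters' first
choices, so theorems~\ref{thm:imp}--\ref{thm:systems} remain true if that
condition is added, as it is in \cite{CSS}. Anonymous social welfare functions on
restricted domains were studied by Muller~\cite{Muller} and, under a
monotonicity assumption, by Sethuraman, Teo and Vohra~\cite{STV}. Livson and
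Prokopenko~\cite{LP} compare Arrow's theorem with G\"odel's, which is a different
aim from finding unprovable theorems within social choice.

The closest technical precedent is due to Larrauri~\cite{Larrauri}. By
interpreting tiling problems, he showed that it is undecidable whether a promise
constraint satisfaction problem has symmetric polymorphisms of all arities. The
use of tilings in \S\ref{sec:poss} is an idea of the same kind. In that setting
one may impose arbitrary constraints on a function. The difficulty here is that
strategy-proofness supplies only the monotonicity constraints coming from linear
orders.

We overcome this in two steps in \S\ref{sec:agendas}. First we show that adding
one binary issue forces a strategy-proof rule to decide many issues separately.
This step is in the spirit of the decomposition theorems of Barber\`a,
Sonnenschein and Zhou~\cite{BSZ} and Le Breton and Sen~\cite{LeBretonSen},
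although it must do without their richness assumptions. Then we store a
computation in the way that exact ties are broken, where monotonicity has no
force. Theorems~\ref{thm:imp} and~\ref{thm:spectra} are proved in
\S\ref{sec:imp}, theorems~\ref{thm:poss} and~\ref{thm:systems} in
\S\ref{sec:poss}, and theorem~\ref{thm:arrow} in \S\ref{sec:arrow}.

\section{Preliminaries}
\label{sec:prelims}

This section collects standard facts about arithmetic
(\S\ref{sec:arith}), spectra (\S\ref{sec:spectra}), and tilings
(\S\ref{sec:tilings}).

\subsection{Arithmetic}
\label{sec:arith}

For $\PRA$ and $\RCA_0$ see Simpson~\cite{Simpson}. Every $\Pi^0_1$ sentence is
equivalent in $\PRA$ to the assertion that a certain Turing machine, computable
from the sentence, never halts. \emph{Presburger arithmetic} is the first-order
theory of $(\N,+,<)$. It is decidable, and its true sentences are provable in
$\PRA$. Each subset of $\N$ definable in it is ultimately periodic, effectively in
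the definition.

\subsection{Spectra}
\label{sec:spectra}

We use a normal form for spectra which is adapted to majority voting.

\begin{dfn}[matrices]
Let $d \geq e \geq 1$ and let $\Lambda$ be a finite nonempty set of
\emph{labels}. A \emph{matrix} $\varphi(x_1,\dotsc,x_d)$ is a boolean combination
of atoms of the forms
\[
x_a = 0, \quad x_a = \max, \quad x_a = x_b, \quad x_b = x_a + 1, \quad
L(x_{a_1},\dotsc,x_{a_e}) = \lambda, \quad \mathrm{odd},
\]
where $\lambda \in \Lambda$. Let $n \geq 4$ and $h = \lfloor n/2 \rfloor$. An
\emph{$n$-model} of $\varphi$ is a function $L : \N^e \to \Lambda$ which makes
$\varphi$ true for all $x_1,\dotsc,x_d \in \{0,\dotsc,h\}$, when $\max$ denotes $h$
and $\mathrm{odd}$ means that $n$ is odd. The set of $n \geq 4$ for which
$\varphi$ has an $n$-model is $\Spec(\varphi)$.
\end{dfn}

\begin{lem}
\label{lem:spectra}
\leavevmode
\begin{enumerate}
\item A set $\Sigma \subseteq \N \setminus \{0\}$ is a spectrum if and only if
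  $\{1^n : n \in \Sigma\}$ is in $\mathrm{NP}$.
\item Every spectrum $\Sigma \subseteq \{4,5,\dotsc\}$ is $\Spec(\varphi)$ for some
  matrix $\varphi$.
\item From a Turing machine $M$ one can compute a matrix $\varphi$ such that,
  provably in $\PRA$, $\Spec(\varphi)$ is the set of $n \geq 4$ for which $M$ halts
  within $\lfloor n/2 \rfloor$ steps.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 is the theorem of Jones and Selman~\cite{JonesSelman}.

For part 2 we use the following form of Fagin's theorem~\cite{Fagin}: on finite
structures with successor, minimum and maximum, every $\mathrm{NP}$ property is
defined by a sentence $\exists \bar{R}\, \forall \bar{x}\, \psi$ with $\psi$
quantifier-free \cite[chapter~7]{Immerman}. Apply it to the properties
$2h \in \Sigma$ and $2h+1 \in \Sigma$ of the structure $\{0,\dotsc,h\}$, and combine
the two sentences using the atom $\mathrm{odd}$. Constants occurring as arguments
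can be replaced by further variables, and the relations $\bar{R}$ can be coded by
one function $L$.

For part 3, let $L(x,y)$ describe cell $x$ of a one-way tape at time $y$, together
with the state of the head if it is there. A halted machine stays as it is. The
matrix states the initial configuration and the local transition rule, and says
that no head is still running at time $\max$.
\end{proof}

\subsection{Tilings}
\label{sec:tilings}

A \emph{tile set} consists of a finite set $\Lambda$, an element
$\lambda_0 \in \Lambda$, and relations $H_1, H_2 \subseteq \Lambda^2$. A
\emph{tiling} is a map $\tau : \N^2 \to \Lambda$ such that
\[
\tau(0,0) = \lambda_0, \quad
(\tau(i,j), \tau(i+1,j)) \in H_1, \quad
(\tau(i,j), \tau(i,j+1)) \in H_2
\]
for all $i,j$. An \emph{$r$-tiling} is a map on $\{0,\dotsc,r\}^2$ satisfying these
conditions where they make sense. The usual simulation of a machine by tiles,
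with an oracle written along the first row, gives the following
\cite{Wang, Hanf}.

\begin{lem}
\label{lem:tilings}
\leavevmode
\begin{enumerate}
\item From a Turing machine $M$ one can compute a tile set such that, provably in
  $\PRA$, there are $r$-tilings for all $r$ if and only if $M$ never halts.
\item For every $\Pi^0_1$ class $P$ there is a tile set such that every tiling
  uniformly computes a member of $P$, and every member of $P$ uniformly computes
  a tiling.
\end{enumerate}
\end{lem}

\section{Agendas}
\label{sec:agendas}

It is easier to design voting problems with many separate issues than to design
linear orders directly. In this section we show that nothing is lost by doing so
(\S\ref{sec:translation}), and introduce the issues used in the rest of the paper
(\S\ref{sec:counting}).

\subsection{From agendas to domains}
\label{sec:translation}

\begin{dfn}[agendas]
An \emph{agenda} consists of a finite nonempty set $T$ of \emph{types}, a finite
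set $J$ of \emph{issues}, a finite set $Y_j$ of values for each issue $j$, a linear
order $\succ_{t,j}$ on $Y_j$ for each $t \in T$ and $j \in J$, and a set
$Z \subseteq \prod_j Y_j$ of \emph{feasible} outcomes. The \emph{ideal point} $z^t$
of a type $t$ consists of its best value on each issue. We require that ideal
points are feasible, and that distinct types have distinct ideal points.
\end{dfn}

\begin{dfn}[aggregators]
An \emph{aggregator} for a set $V$ of $n$ voters is a function $g : T^V \to Z$ such
that $g_j(\rho) \succeq_{\rho(v),j} g_j(\rho')$ for every issue $j$, whenever $\rho$
and $\rho'$ differ only at $v$. It is \emph{unanimous} if $g(\rho) = z^t$ whenever all
voters have type $t$, and \emph{veto-free} if this holds whenever at least $n-1$
voters have type $t$. Anonymity is defined as for rules.
\end{dfn}

If a voter switches between two types with the same order on $Y_j$, the defining
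inequality applies in both directions. So $g_j$ depends only on the voters' orders
on $Y_j$. We refer to this fact as \emph{independence}.

\begin{dfn}[the domain of an agenda]
Let $X = Z \times \{0,1\}$. We call the second component of an alternative its
\emph{bit}. For $t \in T$ and $c \in \{0,1\}$, say that $(z,b)$ \emph{dominates}
$(z',b')$ for $(t,c)$ if $z_j \succeq_{t,j} z'_j$ for all $j$, and either $b = b'$ or
$b = c$. The \emph{domain of the agenda} consists of all linear orders on $X$ that
extend one of these partial orders.
\end{dfn}

An order extending domination for $(t,c)$ ranks $(z^t,c)$ first, so it determines
$t$ and $c$. We call these its type and its bit.

\begin{lem}
\label{lem:translation}
Let $D$ be the domain of an agenda, and let $n \geq 2$.
\begin{enumerate}
\item Every aggregator yields a strategy-proof rule on $D$. The rule is
  unanimous, anonymous or veto-free if the aggregator is.
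\item Every unanimous strategy-proof rule on $D$ which is anonymous or veto-free
  yields a unanimous aggregator. The aggregator is anonymous if the rule is, and
  veto-free if the rule is.
\end{enumerate}
Both constructions are uniformly computable and preserve homogeneity.
\end{lem}

\begin{proof}
For part 1, apply the aggregator to the voters' types, and set the bit to $1$ just
in case more than half of the voters have bit $1$. For each voter, the truthful
outcome dominates any outcome obtained by misreporting. The remaining claims are
immediate.

For part 2, let $f$ be such a rule. Let $O_t$ be the set of linear orders on $Z$
which extend the product of the orders $\succeq_{t,j}$. We use two kinds of members
of $D$. Given $u^0, u^1 \in O_t$, the \emph{split} order $[c; u^0, u^1]$ puts all
alternatives with bit $c$ above the others, and ranks the alternatives with bit $b$
according to $u^b$. Given $u \in O_t$, the order $\langle u; c \rangle$ compares
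alternatives by $u$, and breaks ties in favour of bit $c$.

Applying strategy-proofness in both directions gives two facts, which hold whatever
the other voters report.
\begin{itemize}
\item[(a)] A switch between split orders with the same $c$ does not change the bit
  of the outcome.
\item[(b)] Suppose a voter switches between orders which agree on the alternatives
  with bit $b$, and the outcome has bit $b$ both before and after. Then the outcome
  does not change.
\end{itemize}
By (a), when all orders are split, the bit of the outcome is a function
$\gamma(\vec{c})$ of the voters' bits. This function is monotone by
strategy-proofness, and it respects unanimity. For a profile $\vec{u}$ of orders
from $\bigcup_t O_t$, define $F^b(\vec{u})$ by
\[
f\bigl( \langle [b; u_v, u_v] : v \in V \rangle \bigr) = (F^b(\vec{u}), b).
\]
Changing one voter at a time, and using monotonicity and (b), we obtain
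\begin{equation}
\label{eqn:split}
f\bigl( \langle [c_v; u^0_v, u^1_v] : v \in V \rangle \bigr)
  = (F^b(\vec{u}^{\,b}), b) \quad \text{where } b = \gamma(\vec{c}).
\end{equation}

Call a voter \emph{pivotal} if $\gamma$ depends on that voter's bit. There is at
least one pivotal voter. If there were only one, that voter would dictate the bit,
which is impossible for an anonymous or veto-free rule. So there are at least two.

We claim that if $v$ is pivotal, and the profiles $\vec{u}^{\,0}$ and
$\vec{u}^{\,1}$ give each voter the same type and satisfy $u^0_v = u^1_v = u$, then
\begin{equation}
\label{eqn:claim}
F^0(\vec{u}^{\,0}) = F^1(\vec{u}^{\,1}).
\end{equation}
Choose bits $c_w$ for the voters $w \neq v$ such that $\gamma$ then equals the bit
of $v$. Let each $w \neq v$ report $[c_w; u^0_w, u^1_w]$, and let $v$ report
$\langle u; b \rangle$.

We first show that the outcome has bit $b$. By (a), its bit is the same as it would
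be if each $w \neq v$ reported $[c_w; u, u]$ instead. In that situation $v$ could
obtain $(z^t,b)$, where $t$ is the type of $u$, by reporting $[b; u, u]$. This follows
from \eqref{eqn:split} and unanimity. Since $(z^t,b)$ is the first choice of
$\langle u; b \rangle$, strategy-proofness makes it the outcome there, and so the bit
is $b$.

Return to the original reports of the voters $w \neq v$. By \eqref{eqn:split}, the
report $[b; u, u]$ by $v$ gives the outcome $(F^b(\vec{u}^{\,b}), b)$. By (b), so does
the report $\langle u; b \rangle$. This holds for both values of $b$.
Strategy-proofness for the switches between $\langle u; 0 \rangle$ and
$\langle u; 1 \rangle$ now shows that $u$ ranks each of $F^0(\vec{u}^{\,0})$ and
$F^1(\vec{u}^{\,1})$ at least as high as the other. This proves \eqref{eqn:claim}.

Two applications of \eqref{eqn:claim} show that $F^1$ is unchanged when voters other
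than $v$ change their orders without changing their types. As there are two pivotal
voters, $F^1$ depends only on the voters' types. Let $g : T^V \to Z$ be the resulting
function. For each $t$ and $j$, some order in $O_t$ compares outcomes first on issue
$j$. Strategy-proofness of $f$ for such orders shows that $g$ is an aggregator.
Finally, $g$ is obtained by evaluating $f$ with one fixed order for each type, so it
inherits the other properties.
\end{proof}

\subsection{Counting issues}
\label{sec:counting}

Fix $d \geq e \geq 1$, a finite nonempty set $\Lambda$ of labels, and a finite set
$I \supseteq \{0,\dotsc,d\}$ of \emph{coordinates}. Let $T = \{0,1\}^I$. A
\emph{camp} is a nonempty proper subset of $T$, and $[a]$ is the camp
$\{t : t_a = 1\}$. The \emph{coalition} of a camp $C$ in a profile $\rho \in T^V$ is
$\rho^{-1}(C)$. A profile thus amounts to an arbitrary family of coalitions
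$S_a = \rho^{-1}([a])$, for $a \in I$.

\begin{dfn}[counting issues]
There are three kinds of issue.
\begin{enumerate}
\item Each camp $C$ has a \emph{sign issue} with values $-1, 0, 1$. Types in $C$
  prefer larger values, and the other types prefer smaller ones.
\item Each camp $C$ has a \emph{size issue} with values $0,1$, ordered in the same
  way.
\item Each tuple $(a_1,\dotsc,a_e) \in \{1,\dotsc,d\}^e$ has a \emph{label issue}. Put
  $a_0 = 0$. The values are the labels in $\Lambda$ and the nonzero vectors
  $s \in \{-1,0,1\}^{e+1}$. A type $t$ gives each label the score $0$, and gives $s$
  the score $\sum_{i=0}^{e} (2t_{a_i} - 1) s_i$. It prefers higher scores, and breaks
  ties by a fixed order common to all types.
\end{enumerate}
The \emph{reference issue} is the label issue of the tuple $(d-e+1,\dotsc,d)$.
\end{dfn}

The sign issues ensure that distinct types have distinct ideal points. To obtain an
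agenda it remains to say which outcomes are feasible.

\begin{dfn}[patterns]
A \emph{weighting} is a function $k : T \to \N$. We write $k(C) = \sum_{t \in C} k(t)$,
and call $x_a(k) = k([a] \setminus [0])$ the \emph{position} of coordinate $a$. Given
numbers $h, \kappa$ and a function $L : \N^e \to \Lambda$, the \emph{pattern}
$z(k,h,\kappa,L)$ takes the following values.
\begin{enumerate}
\item On the sign issue of $C$, the value $\sgn(k(C) - h)$.
\item On the size issue of $C$, the value $1$ if $k(C) \geq \kappa$, and $0$ otherwise.
\item On the label issue of $(a_1,\dotsc,a_e)$, the vector
  $\langle \sgn(k([a_i]) - h) : 0 \leq i \leq e \rangle$ if it is nonzero, and otherwise
  the label $L(x_{a_1}(k),\dotsc,x_{a_e}(k))$.
\end{enumerate}
\end{dfn}

The point of the next lemma is that $L$ is arbitrary.

\begin{lem}
\label{lem:counting}
Fix $h$, $\kappa$ and $L$, and let $k_\rho(t)$ be the number of voters of type $t$ in
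$\rho$. If all the patterns $g(\rho) = z(k_\rho,h,\kappa,L)$ are feasible, then $g$ is an
anonymous aggregator.
\end{lem}

\begin{proof}
Only the label issues need comment. Suppose a voter of type $t$ reports $t'$. If $t$
and $t'$ agree on the coordinates $a_0,\dotsc,a_e$ of the issue, its value is
unchanged. Otherwise at least one of the counts $k([a_i])$ changes, and each count
that changes moves in the direction that $t$ dislikes. If the vector of signs
changes, its score for $t$ strictly falls. If it does not change, then it is nonzero,
since a count that changes cannot equal $h$ both before and after. In that case the
value is again unchanged.
\end{proof}

Now let $g$ be any aggregator for these issues. By independence, its values on the
sign and size issues of a camp $C$ are functions $\sigma_C(S)$ and $\nu_C(S)$ of the
coalition $S$ of $C$. These functions are defined for all $S \subseteq V$, and they are
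monotone. Likewise, the value on the label issue of $(a_1,\dotsc,a_e)$ is a function of
$S_0, S_{a_1},\dotsc,S_{a_e}$.

\section{Impossibility theorems}
\label{sec:imp}

Theorems~\ref{thm:imp} and~\ref{thm:spectra} both follow from one construction.

\begin{thm}
\label{thm:main}
From a matrix $\varphi$ one can compute a domain $D$ such that, for all $n \geq 3$:
\begin{enumerate}
\item $D$ has an anonymous, veto-free, strategy-proof rule for $n$ voters if and only
  if $n \in \Spec(\varphi)$;
\item $D$ has a veto-free strategy-proof rule for $n$ voters if and only if
  $\Spec(\varphi)$ has an element which is at most $n$.
\end{enumerate}
\end{thm}

By adding unused variables, we may assume that $d \geq 4$ and that the last $e$
variables do not occur in $\varphi$. We use the counting issues with
$I = \{0,\dotsc,d\} \cup \{p,q\}$, where $p$ and $q$ are two extra coordinates.

\begin{dfn}[the agenda of a matrix]
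Let $k$ be a weighting with total $m = k(T) \geq 4$, and let $h = \lfloor m/2 \rfloor$.
The pair $(k,L)$ is \emph{legal} if the following holds: if $k([a]) = h$ for all
$a \in \{0,\dotsc,d\}$, then $L$ makes $\varphi(x_1(k),\dotsc,x_d(k))$ true, when $\max$
denotes $h$ and $\mathrm{odd}$ means that $m$ is odd. The feasible outcomes are the
patterns $z(k,h,2,L)$ of legal pairs. We call $(k,L)$ a \emph{witness} for its pattern.
\end{dfn}

The ideal point of $t$ is witnessed by putting weight $4$ on $t$ alone. Legality and
the pattern involve $L$ only at the finitely many tuples of positions. So the
feasibility of a given outcome is expressed by a sentence of Presburger arithmetic,
and the agenda can be computed from $\varphi$.

Legality constrains just one instance of $\varphi$, and different outcomes may have
unrelated witnesses. We must show that a veto-free aggregator nevertheless contains a
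whole model. For the next three lemmas, fix such an aggregator $g$ for a set $V$ of
$n \geq 3$ voters. Since $g$ is veto-free, every camp $C$ satisfies
\begin{equation}
\label{eqn:noveto}
\sigma_C(S) = -1 \text{ and } \nu_C(S) = 0 \text{ if } |S| \leq 1,
\qquad \sigma_C(V) = \nu_C(V) = 1.
\end{equation}

If $C \subseteq C'$ then $\sigma_C \leq \sigma_{C'}$. Indeed, any $S$ is the coalition of
both camps in some profile, and $k(C) \leq k(C')$ for a witness $k$ of the outcome.

By \eqref{eqn:noveto} we can fix $P \subseteq V$ and $v_0 \notin P$ with
$\sigma_{[p]}(P) < \sigma_{[p]}(P \cup \{v_0\})$. Call a profile \emph{calibrated} if
$S_p = P$ and $S_q = \{v_0\}$. This leaves $S_0,\dotsc,S_d$ free. Call a camp
\emph{ordinary} if membership in it depends only on the coordinates $0,\dotsc,d$.

\begin{lem}
\label{lem:calibration}
If $\rho$ is calibrated and $(k,L)$ is a witness for $g(\rho)$, then $k(t) = 0$ for every
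type $t$ not used in $\rho$. Moreover, all ordinary camps have the same functions
$\sigma_C$ and $\nu_C$.
\end{lem}

\begin{proof}
The type $t_0 = \rho(v_0)$ is used by $v_0$ alone. So the camp $C = [p] \cup \{t_0\}$ has
coalition $P \cup \{v_0\}$, and
\[
\sigma_C(P \cup \{v_0\}) \geq \sigma_{[p]}(P \cup \{v_0\}) > \sigma_{[p]}(P).
\]
Hence $k(C) > k([p])$, that is, $k(t_0) \geq 1$. Let $U$ be the set of unused types. The
camp $U \cup \{t_0\}$ has coalition $\{v_0\}$, so $k(U \cup \{t_0\}) \leq 1$ by
\eqref{eqn:noveto}. Therefore $k(U) = 0$.

Now let $C \subseteq C'$ be ordinary camps, and let $S \subseteq V$. There is a calibrated
profile in which both have coalition $S$. For a witness $k$ we then have
$k(C) = k(C')$, so $\sigma_C(S) = \sigma_{C'}(S)$ and $\nu_C(S) = \nu_{C'}(S)$. Any two
ordinary camps are joined by a finite chain of inclusions and reverse inclusions, and
the lemma follows.
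\end{proof}

Write $\sigma$ and $\nu$ for these common functions. Take any coalitions
$S_0,\dotsc,S_d$, form the calibrated profile, and choose a witness $(k,L)$. For $S$ in
the boolean algebra generated by $S_0,\dotsc,S_d$, let $\mu(S)$ be the total weight of the
types used by members of $S$. By lemma~\ref{lem:calibration}, $\mu$ is an additive
function with values in $\N$, with $\mu(V) = m$, and
\begin{equation}
\label{eqn:measure}
\sigma(S) = \sgn(\mu(S) - h), \qquad \nu(S) = 1 \leftrightarrow \mu(S) \geq 2.
\end{equation}
We call $\mu$ a \emph{measure} for $S_0,\dotsc,S_d$. Since $d \geq 4$, any five coalitions
have a measure. A singleton in the algebra has measure at most $1$, by
\eqref{eqn:noveto}.

Let $E$ be the set of voters on whom $\sigma$ depends, and put $m^* = |E|$ and
$h^* = \lfloor m^*/2 \rfloor$.

\begin{lem}
\label{lem:majority}
We have $m^* \geq 4$, and $\sigma(S) = \sgn(|S \cap E| - h^*)$ for all $S \subseteq V$. If
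$S \subseteq E$, then $\nu(S) = 1$ if and only if $|S| \geq 2$.
\end{lem}

\begin{proof}
For each $v \in E$, fix $W_v$ with $\sigma(W_v) \neq \sigma(W_v \cup \{v\})$. Any measure
defined on both $\{v\}$ and $W_v$ gives $\{v\}$ the value exactly $1$.

Let $v,w \in E \setminus S$ be distinct. A measure for $S, \{v\}, \{w\}, W_v, W_w$ shows that
$\sigma(S \cup \{v\}) = \sigma(S \cup \{w\})$ and that $\nu(\{v,w\}) = 1$. The second equation,
with monotonicity and \eqref{eqn:noveto}, gives the claim about $\nu$. The first shows
that $\sigma(S) = s(|S \cap E|)$ for a nondecreasing function $s$, which runs from $-1$ to
$1$.

For $v \in E \setminus S$, a measure for $S, \{v\}, W_v$ shows that $\sigma(S)$ and
$\sigma(S \cup \{v\})$ are the signs of consecutive integers. So $s$ takes the value $0$
exactly once, say at $l$. We have $l \geq 2$ by \eqref{eqn:noveto}, and $l < m^*$.

Choose $A \subseteq E$ of size $l$, a voter $v \in E \setminus A$, and a measure for
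$A, \{v\}, W_v$. Then $\mu(A) = h$, so $\mu(V \setminus A)$ is $h$ or $h+1$. Hence
\[
\sigma(V \setminus A) \geq 0 \geq \sigma(V \setminus (A \cup \{v\})).
\]
This says that $m^* - l \geq l \geq m^* - l - 1$. Therefore $l = h^*$ and $m^* \geq 4$.
\end{proof}

\begin{lem}
\label{lem:model}
$m^* \in \Spec(\varphi)$.
\end{lem}

\begin{proof}
Choose distinct voters $\alpha_1,\dotsc,\alpha_{h^*},\beta_1,\dotsc,\beta_{h^*}$ in $E$, and put
\begin{equation}
\label{eqn:chain}
B_x = \{\beta_1,\dotsc,\beta_x,\alpha_{x+1},\dotsc,\alpha_{h^*}\} \qquad (0 \leq x \leq h^*).
\end{equation}
Then $\sigma(B_x) = 0$ for every $x$. For $y_1,\dotsc,y_e \leq h^*$, let $L^*(y_1,\dotsc,y_e)$ be
the value of $g$ on the reference issue when its coalitions are
$B_0, B_{y_1},\dotsc,B_{y_e}$. This value is a label, because all the relevant signs are
zero. We show that $L^*$, extended arbitrarily to $\N^e$, is an $m^*$-model.

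Fix $x_1,\dotsc,x_d \leq h^*$. Let $\rho$ be the calibrated profile with $S_0 = B_0$ and
$S_a = B_{x_a}$. Let $(k,L)$ be a witness for $g(\rho)$, with measure $\mu$. Write
$x' = \mu(B_x \setminus B_0)$ for $x \in \{0,x_1,\dotsc,x_d\}$, so that $x_a' = x_a(k)$ and
$0' = 0$. All the camps $[0],\dotsc,[d]$ have weight $h$. By legality,
$\varphi(x_1',\dotsc,x_d')$ is therefore true for $L$, $h$ and $m$. It suffices to check that
each atom of $\varphi$ has the same truth value there as it has at $x_1,\dotsc,x_d$ for $L^*$,
$h^*$ and $m^*$.

Suppose $x < y$ are among $0,x_1,\dotsc,x_d$. Then $y' - x' = \mu(B_y \setminus B_x)$. This is
positive, since $\sigma(B_x \cup B_y) = 1$ and $\sigma(B_x) = 0$. It equals $1$ just in case
$\nu(B_y \setminus B_x) = 0$, that is, just in case $y = x+1$. This deals with the atoms for
zero, equality and successor.

Next, $x' = h$ if and only if $\sigma(B_x \setminus B_0) = 0$, which holds if and only if
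$x = h^*$. Similarly, $m$ is odd if and only if $\sigma(V \setminus B_0) = 1$, which holds if
and only if $m^*$ is odd.

Finally, consider an atom involving $L(x_{a_1},\dotsc,x_{a_e})$, and recall that each
$a_i \leq d-e$. The label $L(x'_{a_1},\dotsc,x'_{a_e})$ is the value of $g(\rho)$ on the label
issue of $(a_1,\dotsc,a_e)$. Change $\rho$ by replacing $S_{d-e+i}$ with $S_{a_i}$, for
$1 \leq i \leq e$. By independence, that value is unaffected. The new profile is calibrated,
so in any witness for it the coordinates $d-e+i$ and $a_i$ have the same position. The value
therefore equals the value on the reference issue, which is $L^*(x_{a_1},\dotsc,x_{a_e})$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $D$ be the domain of the agenda of $\varphi$.

Suppose $L$ is an $n$-model, and let $h = \lfloor n/2 \rfloor$. Every pair $(k_\rho, L)$ is
legal, so lemma~\ref{lem:counting} gives an anonymous aggregator with $\kappa = 2$. It is
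veto-free because $1 < h < n-1$. By lemma~\ref{lem:translation}, $D$ has an anonymous,
veto-free, strategy-proof rule for $n$ voters. Ignoring additional voters gives a veto-free
strategy-proof rule for every larger electorate.

Conversely, suppose $D$ has a veto-free strategy-proof rule for $n$ voters.
Lemma~\ref{lem:translation} gives a veto-free aggregator, and lemma~\ref{lem:model} gives
$m^* \in \Spec(\varphi)$ with $m^* \leq n$. If the rule is anonymous then so is $\sigma$. In
that case $E = V$ and $m^* = n$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:imp}]
Let $M$ be a machine which halts just in case $\pi$ is false. Apply theorem~\ref{thm:main} to
the matrix given by part 3 of lemma~\ref{lem:spectra}. Then $\Imp(D)$ holds if and only if
$M$ never halts. If $M$ halts, $\Spec(\varphi)$ is cofinite, which gives the second claim.

For a fixed $\varphi$, the agenda and its domain are fixed finite objects. That the listed
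feasible outcomes are exactly the patterns of legal pairs is a true sentence of Presburger
arithmetic, and so it is provable in $\PRA$. The rest of the argument uses only primitive
recursive constructions on finite objects, and induction on primitive recursive properties.
The equivalence is therefore provable in $\PRA$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:spectra}]
Every spectrum contained in $\{4,5,\dotsc\}$ arises from a domain, by part 2 of
lemma~\ref{lem:spectra} and theorem~\ref{thm:main}. Conversely, an anonymous rule on a fixed
domain $D$ is a table with at most $(n+1)^{|D|}$ entries. It can be guessed and checked in time
polynomial in $n$, so part 1 of lemma~\ref{lem:spectra} applies.
\end{proof}

\section{Possibility theorems}
\label{sec:poss}

If veto-freeness is weakened to unanimity, the construction can no longer single out individual
voters: a rule for $ln$ voters restricts to a rule for $n$ blocks of $l$ voters each. We therefore
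replace the step from $x$ to $x+1$ by the step from $x$ to $x/2$.

\begin{thm}
\label{thm:tiles}
From a tile set one can compute a domain $D$ with the following properties.
\begin{enumerate}
\item If there is an $r$-tiling, then $D$ has an anonymous, unanimous, strategy-proof rule for
  every $n$ with $2 \leq n \leq 2^{r+1}$.
\item If $D$ has such a rule for $2^{r+1}$ voters, then there is an $r$-tiling.
\item Tilings and voting systems on $D$ can be uniformly computed from one another.
\end{enumerate}
\end{thm}

We use the counting issues with $e = 2$, $d = 6$ and $I = \{0,\dotsc,6\}$. The labels are the
tiles.

\begin{dfn}[the agenda of a tile set]
Let $k$ be a weighting with total $m \geq 1$, and let $h = m/2$. A number $x > 0$ is
\emph{available} if $x = x_a(k)$ for some $a \geq 1$ with $k([a]) = k([0]) = h$. The pair $(k,L)$
is \emph{legal} if the following conditions hold.
\begin{enumerate}
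\item If $h$ is available, then $L(h,h) = \lambda_0$.
\item If $x$, $2x$ and $y$ are available, then $(L(2x,y), L(x,y)) \in H_1$ and
  $(L(y,2x), L(y,x)) \in H_2$.
\end{enumerate}
The feasible outcomes are the patterns $z(k,h,1,L)$ of legal pairs.
\end{dfn}

As before, ideal points are feasible, and feasibility is decidable by Presburger arithmetic.

\begin{proof}[Proof of theorem~\ref{thm:tiles}]
Let $D$ be the domain of this agenda. By lemma~\ref{lem:translation}, it suffices to prove the
corresponding statements about aggregators.

For part 1, let $\tau$ be an $r$-tiling and let $h = n/2 \leq 2^r$. For $1 \leq x,y \leq h$ put
\[
L(x,y) = \tau\bigl( \lfloor \log_2 (h/x) \rfloor, \lfloor \log_2 (h/y) \rfloor \bigr),
\]
and put $L(x,y) = \lambda_0$ elsewhere. Every pair $(k_\rho,L)$ is legal.
Lemma~\ref{lem:counting}, with $\kappa = 1$, gives an anonymous aggregator, and it is unanimous.
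If $\tau$ is a tiling of $\N^2$, we can use it for every $n$. The resulting sequence of
aggregators is homogeneous.

For part 2, let $g$ be an anonymous and unanimous aggregator for $n = 2h^*$ voters, where
$h^* = 2^r$. Unanimity gives $\nu_C(\emptyset) = 0$ for every camp $C$. Since $\kappa = 1$, a
witness for $g(\rho)$ therefore gives weight $0$ to every type not used in $\rho$. As in
lemma~\ref{lem:calibration}, it follows that all camps have the same function $\sigma$. It also
follows that any seven coalitions have a measure $\mu$, with
$\sigma(S) = \sgn(\mu(S) - \mu(V)/2)$ on the algebra they generate.

We claim that $\sigma(S) = \sgn(|S| - h^*)$. A measure for $S$ shows that
$\sigma(V \setminus S) = -\sigma(S)$. By anonymity, $\sigma(S) = 0$ whenever $|S| = h^*$. Let $S$ be
a largest set with $\sigma(S) = 0$, and note that $S \neq V$. Choose $v \notin S$, $w \in S$, and a
measure for $S, \{v\}, \{w\}$. Then $\mu(\{v\}) > 0$, since $\sigma(S \cup \{v\}) = 1$. By anonymity,
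exchanging $w$ for $v$ leaves the sign of $S$ at zero, so $\mu(\{w\}) = \mu(\{v\})$. Hence
$\sigma(S \setminus \{w\}) = -1$. By monotonicity $|S| - 1 < h^*$, and the claim follows.

Define $B_x$ by \eqref{eqn:chain}, and define $L^*$ from the reference issue as in
lemma~\ref{lem:model}. The last paragraph of that proof applies again. It shows that for
$a,b \in \{1,2,3,4\}$, the label issue of $(a,b)$ has value $L^*(x,y)$ whenever $S_0 = B_0$,
$S_a = B_x$ and $S_b = B_y$.

Suppose $S_0 = B_0$ and $S_1 = B_{h^*}$. These coalitions are complementary, so in any witness
coordinate $1$ has position $h$. Legality gives $L^*(h^*,h^*) = \lambda_0$.

Now let $x, y \geq 1$, with $2x \leq h^*$ and $y \leq h^*$. Put $U = \{\beta_1,\dotsc,\beta_x\}$ and
$U' = \{\beta_{x+1},\dotsc,\beta_{2x}\}$. Consider a profile with
\[
S_0 = B_0, \quad S_1 = B_{2x}, \quad S_2 = B_x, \quad S_3 = B_y, \quad
S_4 = (B_x \setminus U) \cup U',
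\]
and take a witness $(k,L)$ with measure $\mu$. All five coalitions have size $h^*$, and so they all
have measure $h$. Comparing $S_2$ with $S_4$ gives $\mu(U) = \mu(U')$, and hence
$x_1(k) = 2x_2(k)$. The positions $x_2(k)$ and $x_3(k)$ are positive, because
$\sigma(B_0 \cup B_x) = \sigma(B_0 \cup B_y) = 1$. Legality now gives
\[
(L^*(2x,y), L^*(x,y)) \in H_1, \qquad (L^*(y,2x), L^*(y,x)) \in H_2.
\]
Therefore $\tau_r(i,j) = L^*(2^{r-i}, 2^{r-j})$ is an $r$-tiling.

For part 3, we have already obtained a voting system from a tiling. Conversely, a voting system
computes $\tau_r$ for every $r$. Passing from $r$ to $r+1$ doubles the number of voters in each cell
of the partition generated by $B_0$, $B_{2^{r-i}}$ and $B_{2^{r-j}}$. By independence, anonymity and
homogeneity, $\tau_{r+1}$ extends $\tau_r$. The union of the $\tau_r$ is a tiling.
\end{proof}

\begin{proof}[Proof of theorems~\ref{thm:poss} and~\ref{thm:systems}]
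By parts 1 and 2 of theorem~\ref{thm:tiles}, $\Poss(D)$ holds if and only if there are $r$-tilings for
all $r$. This is provable in $\PRA$, for the reasons given in the proof of theorem~\ref{thm:imp}.
Theorem~\ref{thm:poss} now follows from part 1 of lemma~\ref{lem:tilings}.
Theorem~\ref{thm:systems} follows from part 2 of that lemma and part 3 of theorem~\ref{thm:tiles}.
\end{proof}

\section{Arrow's theorem on restricted domains}
\label{sec:arrow}

A \emph{social welfare function} on $D$ assigns a weak order on $X$ to each profile. It is
\emph{unanimous} if it ranks $x$ strictly above $y$ whenever all voters do. It is \emph{independent}
if its ranking of $x$ and $y$ depends only on the voters' rankings of $x$ and $y$. Breaking social
ties by a fixed linear order preserves both properties, as well as anonymity. So we may assume that
social orders are linear.

Write $n_{xy}$ for the number of voters who prefer $x$ to $y$. An anonymous, unanimous, independent
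social welfare function is then given by sets $A_{xy} \subseteq \{0,\dotsc,n\}$, with $x$ ranked above
$y$ when $n_{xy} \in A_{xy}$. The sets must satisfy the following conditions, which are also
sufficient.
\begin{itemize}
\item[(A1)] $n \in A_{xy}$, and $k \in A_{xy}$ if and only if $n-k \notin A_{yx}$.
\item[(A2)] For all distinct $x,y,z$ and every profile, the statements $n_{xy} \in A_{xy}$,
  $n_{yz} \in A_{yz}$ and $n_{zx} \in A_{zx}$ are neither all true nor all false.
\end{itemize}
Each order in $D$ gives the triple $(x,y,z)$ a vector in $\{0,1\}^3$, recording whether it prefers $x$
to $y$, $y$ to $z$, and $z$ to $x$. This vector has weight $1$ or $2$. Call the triple \emph{cyclic} if
all three vectors of one weight occur.

\begin{lem}
\label{lem:cyclic}
If $(x,y,z)$ is cyclic and \textup{(A1)} and \textup{(A2)} hold, then $A_{xy}$, $A_{yz}$ and $A_{zx}$
are final segments of $\{0,\dotsc,n\}$.
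\end{lem}

\begin{proof}
By reversing the triple and using (A1), we may assume that the three vectors of weight $1$ occur. Then
every $(a,b,c)$ with $a+b+c = n$ occurs as $(n_{xy},n_{yz},n_{zx})$. Suppose $a \in A_{xy}$ and
$a+1 \notin A_{xy}$, where $a < n$. If $b < n-a$ and $b \notin A_{yz}$, then (A2) gives
$n-a-1-b \in A_{zx}$, and then $b+1 \notin A_{yz}$. Since $0 \notin A_{yz}$, induction takes us to
$b = n-a-1$, where we obtain $0 \in A_{zx}$. This contradicts (A1). The other two sets are handled
symmetrically.
\end{proof}

\begin{lem}
\label{lem:acyclic}
If $(x,y,z)$ is not cyclic, then the possible values $(a,b,c)$ of $(n_{xy},n_{yz},n_{zx})$ are defined,
uniformly in $n$, by a conjunction of comparisons between $0$, $n$, $a$, $b$, $c$, $n-a$, $n-b$ and
$n-c$.
\end{lem}

\begin{proof}
A vector of each weight is missing. Up to a permutation of coordinates, these are either $001$ and
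$110$, or $001$ and $101$.

In the first case $b = n-a$, and $(a,c)$ ranges over the sums of $n$ points from a fixed subset of
$\{0,1\}^2$. These sums are the integer points of a square, triangle, segment or point whose boundaries
are given by comparisons of the stated kind.

In the second case only $100$, $110$, $010$ and $011$ can occur. The sums of $n$ of these are defined by
$0 \leq c \leq n-a \leq b \leq n$. Omitting one of the four vectors turns one of the four inequalities
into an equality.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:arrow}]
Treat even and odd $n$ separately. By (A1), the family of sets $A_{xy}$ is determined by the word whose
$k$th letter, for $0 \leq k \leq n/2$, is $\{(x,y) : k \in A_{xy}\}$. Every number up to $n$ is $k$ or
$n-k$ for a position $k$ of this word. So (A1) is a first-order property of the word. By
lemma~\ref{lem:acyclic}, so is (A2) for the triples that are not cyclic. So too is the requirement that
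the sets belonging to cyclic triples are final segments, which we may impose by lemma~\ref{lem:cyclic}.

A first-order property of words defines a regular language~\cite{Buchi}, and the vectors of letter counts
of a regular language form a set definable in Presburger arithmetic~\cite{Parikh}. Both steps are
effective. Once the last letter is fixed, $n$ and the sizes $|A_{xy}|$ are affine functions of the letter
counts. A final segment is determined by $n$ and its size. So (A2) for the cyclic triples is a further
Presburger condition on these numbers. The set of $n$ for which all the conditions can be met is
therefore definable in Presburger arithmetic, effectively in $D$.
\end{proof}

The same proof applies if we also ask that any $n-1$ voters can settle the ranking of a pair, since this
only adds the condition $n-1 \in A_{xy}$. That version is the Arrovian counterpart of
theorem~\ref{thm:spectra}: ultimately periodic sets in one framework, and arbitrary spectra in the other.

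\section{Conclusion and further work}
\label{sec:conclusion}

The finitary provability of the classical impossibility theorems reflects their assumption of an
unrestricted domain. It is not a general feature of finite social choice. Once the domain is allowed to
vary, strategy-proofness and one or two standard fairness conditions express every $\Pi^0_1$ statement,
including the consistency of any given axiomatic theory. Problems from other parts of logic reappear as
well. For instance, theorem~\ref{thm:spectra} shows that Asser's question, whether the complement of a
spectrum is always a spectrum, is equivalent to the same question about the electorate sizes of finite
domains.

Our domains are very large, and they contain alternatives which no order ranks first. We do not know
whether $\Imp(D)$ and $\Poss(D)$ remain undecidable when every alternative is required to be the first
choice of some order. We have also not required Pareto efficiency, or immunity to manipulation by groups,
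and the construction in lemma~\ref{lem:translation} does not secure either. It would be interesting to know
whether one of these conditions restores decidability. Finally, theorem~\ref{thm:arrow} concerns linear
orders only. When voters may be indifferent, as they may in Arrow's original framework, ties have more
structure, and we leave that case open.

\end{document}
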